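\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{Sharp rates for purely atomic L\'evy approximations\\
of arbitrary and of self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Berger and Xu determined the limit of $n\ell_n$, where $\ell_n$ is the L\'evy
distance from a probability measure on the real line to the measures with at
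most $n$ atoms. This limit vanishes for every singular measure. Here their
theorem is sharpened to non-asymptotic bounds that give an error term, and that
determine the number of atoms needed up to optimal universal factors, for every
measure. For self-similar measures with arbitrary overlaps, the exponent of
$\ell_n$ is shown to exist and is computed from the $L^q$-spectrum. Under the
open set condition the precise asymptotics is found. It exhibits a phase
transition, beyond which a logarithmic factor appears.
\end{abstract}

\noindent
{\small {\bf Keywords.} Best approximation, L\'evy probability metric,
self-similar measure, $L^q$-spectrum, renewal theorem, asymptotic point
distribution.}

\noindent
{\small {\bf MSC2020.} 60B10, 60E15, 28A80, 60K05.}

\section{Introduction}\label{sec1}

Write $\cP$ for the set of Borel probability measures on $\R$. For $\mu\in\cP$
let $F_\mu$ be the distribution function and $F_{\mu-}$ its left-continuous
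version. Given $\epsilon>0$, the {\em $\epsilon$-L\'evy metric\/} is
\begin{equation}\label{eq11}
d_\epsilon(\mu,\nu)=\inf\bigl\{y>0: F_{\mu-}(\,\cdot-y/\epsilon)-y\le F_\nu\le
F_\mu(\,\cdot+y/\epsilon)+y\bigr\}\,.
\end{equation}
This article concerns the error of best approximation with $n$ atoms,
$$
\ell_n=\min\{d_\epsilon(\mu,\nu):\nu\in\cP,\ \#\,{\rm supp}\,\nu\le n\}\,.
$$
The minimum is attained, and $\ell_n\le1/(2n)$; see \cite[Prop.2.6, Sec.3]{BX}.
Let $\mu=\mu_{\sf A}+\mu_{\sf S}$ be the decomposition into absolutely
continuous and singular parts with respect to Lebesgue measure $\lambda$, and
let $f$ be the density of $\mu_{\sf A}$. The main theorem of Berger and Xu on
best approximations \cite[Thm.4.1]{BX} says, in its dual form
\cite[Prop.4.3]{BX}, that
\begin{equation}\label{eq12}
\lim\nolimits_{n\to\infty}n\ell_n=\epsilon\int_\R\Omega(f/\epsilon)\dd\lambda\,,
\qquad\mbox{where }\ \Omega(y)=\frac{y}{2+2y}\,.
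\end{equation}

Formula (\ref{eq12}) comes with no error term unless strong smoothness is
assumed, and for singular $\mu$ it says only that $\ell_n=o(1/n)$. Berger and Xu
find the order of $\ell_n$ for the Cantor distribution and its inverse, and they
suggest that their theorem can be refined for a wide class of self-similar
measures \cite[Ex.4.5]{BX}. For Kantorovich metrics such refinements are known.
Under the open set condition, Graf and Luschgy found the order of the error
\cite{GL01}. In the non-arithmetic case the normalized error converges
\cite{Poe}, and the atoms have a limiting distribution \cite{GL05}.
Kesseb\"ohmer, Niemann and Zhu \cite{KNZ} obtained the exponent from the
$L^q$-spectrum without any separation condition. For the L\'evy metric,
(\ref{eq12}) appears to have remained the best general result.

Three results are proved here. The first, Theorem \ref{thm31}, holds for every
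$\mu\in\cP$. Let $W_\mu(\ell)$ be the right-hand side of (\ref{eq12}), evaluated
for the moving average of $\mu$ over windows of length $2\ell/\epsilon$. Then
$$
\tfrac13\bigl(W_\mu(\ell_n)-\ell_n\bigr)\le n\ell_n\le
2\bigl(W_\mu(\ell_n)+\ell_n\bigr)\qquad\mbox{whenever }\ell_n>0\,.
$$
The same theorem bounds the distance of $n\ell_n$ from its limit explicitly, and
so contains (\ref{eq12}). The second result, Theorem \ref{thm41}, shows that for
every self-similar measure with $L^q$-spectrum $\beta$, whatever its overlaps,
$$
\lim\nolimits_{n\to\infty}\frac{\log n}{\log(1/\ell_n)}
=\inf\nolimits_{0<t\le1}\bigl(t+\beta(t)\bigr)\,.
$$
The third, Theorem \ref{thm51}, treats every singular self-similar measure that
satisfies the open set condition. If the contraction ratios are $r_i$, the
weights are $p_i$, the support has dimension $d$, and $D$ is the exponent just
displayed, then
\begin{equation}\label{eq13}
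\ell_n\asymp\begin{cases}
n^{-1/d}&\mbox{if }\sum_ir_i^d\log(p_i/r_i)\ge0\,,\\[1mm]
n^{-1/D}(\log n)^{-1/(2D)}&\mbox{if }\sum_ir_i^d\log(p_i/r_i)<0\,.
\end{cases}
\end{equation}
Under a non-arithmeticity condition the ratio of the two sides converges, and
the atoms have a limiting distribution. Without that condition, the asymptotics
is described by a periodic function on the plane. The second line of
(\ref{eq13}) has no counterpart for Kantorovich metrics, where the error is
always of pure power order under the open set condition.

For an illustration, let $\mu$ be the law of $\sum_{j\ge1}\xi_j2^{-j}$, where
the digits $\xi_j\in\{0,1\}$ are independent with mean $\frac14$. The second
line of (\ref{eq13}) applies, with
$$
D=\min\nolimits_{0\le t\le1}\log_2\bigl((\tfrac12)^t+(\tfrac32)^t\bigr)\approx0.950\,.
$$
This is neither the dimension of $\mu$ (about $0.811$) nor that of its support.
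For a second illustration, let $\mu$ be the middle-thirds Cantor distribution
with weights $p$ and $1-p$. Then $\ell_n\asymp n^{-\log3/\log2}$ precisely if
$p(1-p)\ge\frac19$. For more biased weights the exponent changes and the
logarithm appears.

Section \ref{sec2} reduces the approximation problem to a covering problem.
Section \ref{sec3} deals with arbitrary measures, Section \ref{sec4} with
arbitrary self-similar measures, and Section \ref{sec5} with the open set
condition. One question is left open; see Remark \ref{rem55}.

\section{L\'evy approximations and nets}\label{sec2}

Throughout, $\epsilon>0$ is fixed. The letters $c,C$ denote positive constants
that may change from line to line, and $\asymp$ means that the ratio of the two
sides stays between two such constants. It is convenient to work with the number
of atoms needed for accuracy $\ell>0$, that is, $N(\ell)=\min\{n:\ell_n\le\ell\}$.
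Results on $N$ translate into results on $\ell_n$ because
\begin{equation}\label{eq21}
N(\ell_n)\le n<N(\ell)\qquad\mbox{whenever }0<\ell<\ell_n\,.
\end{equation}

Let $\rho$ be a finite Borel measure on $\R$, and let $a,b>0$. An
{\em $(a,b)$-net\/} for $\rho$ is a finite family of closed intervals of length
$a$ such that every interval disjoint from their union has $\rho$-measure at
most $b$. Let $M_\rho(a,b)\ge0$ be the least size of such a net, and put
$$
\Psi_\rho(a,b)=\frac1a\int_\R\min\Bigl\{1,\frac{\rho([x,x+a])}{b}\Bigr\}\dd x\,.
$$
The following properties are immediate from the definitions and Fubini's theorem.
\begin{itemize}
\item[(P1)] $M_\rho$ and $\Psi_\rho$ are non-decreasing in $\rho$. If $S$ is a
similarity with ratio $r$, their values for $p\,\rho\circ S^{-1}$ at $(a,b)$
equal their values for $\rho$ at $(a/r,b/p)$.
\item[(P2)] $M_\rho$ is non-increasing in $a$ and $b$, and $\Psi_\rho$ is
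non-increasing in $b$. The product $ab\,\Psi_\rho$ is non-decreasing in $a$ and $b$.
\item[(P3)] $\Psi_\rho$ is concave and subadditive in $\rho$. It is additive over
measures carried by sets no two of which meet a common closed interval of length $a$.
\item[(P4)] $\Psi_\rho\le\min\{\rho(\R)/b,\ 1+{\rm diam}({\rm supp}\,\rho)/a\}$,
and $\Psi_\rho=\rho(\R)/b$ if $\rho(\R)\le b$.
\end{itemize}

The next two lemmas are a covering version of the constructive description of
best approximations in \cite[Sec.3]{BX1}.

\begin{lem}\label{lem21}
For $\mu\in\cP$ and $\ell>0$, one has $0\le N(\ell)-M_\mu(2\ell/\epsilon,2\ell)\le2$.
If $\nu$ has finite support and $d_\epsilon(\mu,\nu)\le\ell$, then the intervals
of length $2\ell/\epsilon$ centred at the atoms of $\nu$ form a
$(2\ell/\epsilon,2\ell)$-net for $\mu$.
\end{lem}

\begin{proof}
Let $t=\ell/\epsilon$. If $d_\epsilon(\mu,\nu)\le\ell$, then (\ref{eq11}) and
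one-sided continuity give $\mu([y,z])\le\nu([y-t,z+t])+2\ell$ for all $y\le z$.
This proves the last assertion, and hence the lower bound.

Conversely, take a minimal net and add two intervals, far to the left and far to
the right. The centres $x_1<\dots<x_n$ then satisfy $F_{\mu-}(x_1-t)\le\ell$,
$F_\mu(x_n+t)\ge1-\ell$, and $F_{\mu-}(x_{j+1}-t)\le F_\mu(x_j+t)+2\ell$ for
$j<n$. Let $F_\nu=0$ to the left of $x_1$, and let
$F_\nu=\min\{1,F_\mu(x_j+t)+\ell\}$ on $[x_j,x_{j+1}[$, where $x_{n+1}=+\infty$.
The inequalities in (\ref{eq11}) hold with $y=\ell$, so $N(\ell)\le n$.
\end{proof}

\begin{lem}\label{lem22}
Let $k=M_\rho(a,b)$ and $y_0=-\infty$. There are $y_1<\dots<y_k$ such that the
{\em blocks\/} $B_j=\;]y_{j-1}+a,y_j]$, $j\le k$, and $B_{k+1}=\;]y_k+a,+\infty[$
satisfy
$$
\rho(B_j\setminus\{y_j\})\le b\le\rho(B_j)\quad\forall j\le k\,,\qquad
\rho(B_{k+1})\le b\,.
$$
\end{lem}

\begin{proof}
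Define $y_j=\sup\{y:\rho(]y_{j-1}+a,y])\le b\}$ for as long as this is finite,
say for $j\le k'$. The stated inequalities hold with $k'$ in place of $k$, and
the intervals $[y_j,y_j+a]$ form a net. Hence $k\le k'$. Let
$z_1\le\dots\le z_k$ be the left endpoints in a minimal net. Inductively
$z_j\le y_j$, because $]y_{j-1}+a,z_j[$ misses that net. Thus $]y_k+a,+\infty[$
misses it as well, and $k'=k$.
\end{proof}

Points in different blocks are more than $a$ apart, so (P3) applies to the blocks.

\begin{lem}\label{lem23}
Let $\rho$ be a finite Borel measure, and suppress the argument $(a,b)$.
\begin{enumerate}
\item[\rm(i)] $M_\rho\le\Psi_\rho\le3M_\rho+1$.
\item[\rm(ii)] If $\rho(\{x\})=0$, and $\rho^-,\rho^+$ are the restrictions of
$\rho$ to the two sides of $x$, then $|M_\rho-M_{\rho^-}-M_{\rho^+}|\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $k=M_\rho$. Each of $B_1,\dots,B_k$ carries a measure of mass $b$ that is
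dominated by $\rho$. So $\Psi_\rho\ge k$ by (P1), (P3) and (P4). The windows
$[x,x+a]$ that meet a minimal net contribute at most $2k$ to $\Psi_\rho$. The
complement of the net has mass at most $(k+1)b$, so the other windows contribute
at most $k+1$.

(ii) Nets for $\rho^-$ and $\rho^+$, together with one interval containing $x$,
form a net for $\rho$. In a minimal net for $\rho$, the intervals meeting
$]-\infty,x]$ form a net for $\rho^-$, and those meeting $[x,+\infty[$ form one
for $\rho^+$. By minimality, at most two intervals contain $x$.
\end{proof}

\section{Arbitrary probability measures}\label{sec3}

For a finite measure $\rho$ and $\ell>0$, let
$$
W_\rho(\ell)=\epsilon\int_\R\Omega\Bigl(
\frac{\rho([x-\ell/\epsilon,x+\ell/\epsilon])}{2\ell}\Bigr)\dd x\,.
$$
This is continuous in $\ell$. Since $\Omega(y)\le\frac12\min\{1,y\}\le2\Omega(y)$,
\begin{equation}\label{eq31}
W_\rho(\ell)\le\ell\,\Psi_\rho(2\ell/\epsilon,2\ell)\le2W_\rho(\ell)\,.
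\end{equation}
Write $W_\mu(0)$ for the right-hand side of (\ref{eq12}), and let
$\omega(t)=\sup_{|y|\le t}\|f(\,\cdot+y)-f\|_1$.

\begin{theorem}\label{thm31}
Let $\mu\in\cP$ and $\epsilon>0$. Then, for every $\ell>0$,
\begin{gather}
\tfrac13\bigl(W_\mu(\ell)-\ell\bigr)\le\ell N(\ell)\le
2\bigl(W_\mu(\ell)+\ell\bigr)\,,\label{eq32}\\[1mm]
|\ell N(\ell)-W_\mu(0)|\le
2\bigl(\ell+\omega(\ell/\epsilon)+W_{\mu_{\sf S}}(\ell)\bigr)\,.\label{eq33}
\end{gather}
If $\ell_n>0$, both statements also hold with $\ell_n$ in place of $\ell$ and
$n$ in place of $N(\ell)$.
\end{theorem}

\begin{proof}
Lemmas \ref{lem21} and \ref{lem23}(i), together with (\ref{eq31}), give (\ref{eq32}).

To prove (\ref{eq33}), let $t=\ell/\epsilon$, $a=2t$, $b=2\ell$, and
$\omega=\omega(t)$. Put
$$
h(x)=\frac1t\int_0^tf(x+y)\dd y\,,\qquad g=\frac{h}{\epsilon+h}\,.
$$
Then $\|h-f\|_1\le\omega$ and $\|g'\|_1\le\|h'\|_1/\epsilon\le\omega/\ell$. Also,
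$\epsilon g=(1-g)h$.

Apply Lemma \ref{lem22} to $\mu$, and let $G_j=\;]y_j,y_j+a]$. The sets $B_j$ and
$G_j$ partition $\R$. For $j\le k$, obtain $\sigma_j$ from $\mu|_{B_j}$ by
reducing the atom at $y_j$, if necessary, until the total mass is $b$. Let
$\sigma_{k+1}=\mu|_{B_{k+1}}$, and consider
$$
I=\sum_{j=1}^{k+1}\int(1-g)\dd\sigma_j+\epsilon\sum_{j=1}^k\int_{G_j}g\dd\lambda\,.
$$
For $j\le k$ the two terms with index $j$ add up to $b(1-g_j^-+g_j^+)$, where
$g_j^-$ and $g_j^+$ are averages of $g$ over $B_j$ and $G_j$, respectively. The
difference of these averages is at most $\int_{B_j\cup G_j}|g'|\dd\lambda$. The
term with index $k+1$ equals $b\vartheta$ for some $\vartheta\in[0,1]$. Hence
\begin{equation}\label{eq34}
|I-b(k+\vartheta)|\le b\|g'\|_1\le2\omega\,.
\end{equation}

On the other hand, the absolutely continuous part of $\sigma_j$ has density
$f{\bf1}_{B_j}$. The singular parts of the $\sigma_j$ each have mass at most $b$,
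and their sum is dominated by $\mu_{\sf S}$. By (P3), (P4) and (\ref{eq31}),
their total mass is at most $b\Psi_{\mu_{\sf S}}(a,b)\le4W_{\mu_{\sf S}}(\ell)$.
Using $\epsilon g=(1-g)h$ on the blocks therefore yields
$$
\Bigl|I-\epsilon\int g\dd\lambda\Bigr|\le\omega+4W_{\mu_{\sf S}}(\ell)\,.
$$
Moreover $|\epsilon\int g\dd\lambda-2W_\mu(0)|\le\omega$, because
$y\mapsto\epsilon y/(\epsilon+y)$ is $1$-Lipschitz. With (\ref{eq34}) this gives
$|\ell(k+\vartheta)-W_\mu(0)|\le2\omega+2W_{\mu_{\sf S}}(\ell)$. Since
$|N(\ell)-k-\vartheta|\le2$ by Lemma \ref{lem21}, (\ref{eq33}) follows.

The last assertion follows from (\ref{eq21}), by taking $\ell=\ell_n$ for the
lower bounds and letting $\ell\uparrow\ell_n$ for the upper bounds.
\end{proof}

The right-hand side of (\ref{eq33}) always tends to $0$. Indeed, $\omega(t)\to0$
as $t\downarrow0$. If $Z$ is a compact $\lambda$-null set, then
$$
2W_{\mu_{\sf S}}(\ell)\le\mu_{\sf S}(\R\setminus Z)+
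\epsilon\lambda\bigl(Z+[-\ell/\epsilon,\ell/\epsilon]\bigr)
\longrightarrow\mu_{\sf S}(\R\setminus Z)\,,
$$
and the limit can be made arbitrarily small. Thus Theorem \ref{thm31} implies
(\ref{eq12}). Inserting $\ell_n\le1/(2n)$ gives explicit rates, such as the
following.

\begin{cor}
If $\mu$ has a density of total variation $V$, then
$|n\ell_n-W_\mu(0)|\le(1+V/\epsilon)/n$ for every $n\in\N$.
\end{cor}

In view of (\ref{eq32}) one might hope that $\ell N(\ell)/W_\mu(\ell)\to1$ for
every $\mu$ with infinite support. This is false: the factors $\frac13$ and $2$
are optimal, even asymptotically and for a single measure.

\begin{example}
Let $\epsilon=1$, $a=2\ell$, and $\Phi_\rho(a)=W_\rho(\ell)/\ell$. Then
$\Phi_\rho(a)$ is monotone and subadditive in $\rho$, and at most $\rho(\R)/a$. An
atom of mass $ya$ contributes $y/(1+y)$, and these contributions add up if the
atoms are at least $a$ apart.

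For odd $j$, let $\rho_j$ consist of $k_j$ atoms of mass $(1+1/j)a_j$, spaced
$2a_j$ apart. Then $M_{\rho_j}(a_j,a_j)=k_j$ and
$\Phi_{\rho_j}(a_j)=k_j(j+1)/(2j+1)$. For even $j$, let $\rho_j$ consist of atoms
spaced $a_j$ apart, in $k_j$ consecutive groups. Each group has $j$ atoms of mass
$a_j/j$, followed by two atoms of mass $ja_j$. Covering each heavy pair by one
interval shows that $M_{\rho_j}(a_j,a_j)\le k_j$, whereas
$\Phi_{\rho_j}(a_j)=3k_jj/(j+1)$.

Place $\rho_1,\rho_2,\dots$ from left to right. Let $a_0=\frac12$. Choose $k_j$
larger than $j$ times the number of earlier atoms, and then $a_j\le a_{j-1}/2$ so
small that $\rho_j(\R)\le a_{j-1}/2$. Adding one further atom to $\sum_j\rho_j$
gives $\mu\in\cP$. At scale $a_j$, the parts of $\mu$ other than $\rho_j$ change
$M$ and $\Phi$ by $o(k_j)$ only. By Lemma \ref{lem21} and (\ref{eq32}),
$$
\liminf\nolimits_{\ell\downarrow0}\frac{\ell N(\ell)}{W_\mu(\ell)}=\frac13\,,\qquad
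\limsup\nolimits_{\ell\downarrow0}\frac{\ell N(\ell)}{W_\mu(\ell)}=2\,.
$$
\end{example}

\section{Self-similar measures with arbitrary overlaps}\label{sec4}

Let $S_1,\dots,S_m$ be similarities of $\R$ with ratios $r_i\in\;]0,1[$ and no
common fixed point; they may reverse orientation. Let $p_i>0$ with
$\sum_ip_i=1$. The {\em self-similar measure\/} for these data is the unique
$\mu\in\cP$ with $\mu=\sum_ip_i\,\mu\circ S_i^{-1}$. It has no atoms, and its
support $K$ is compact. A dilation of $\mu$ only rescales the first argument of
$M_\mu$ and $\Psi_\mu$, so all proofs assume that ${\rm diam}\,K=1$.

For a word $v=i_1\dots i_k$, let $S_v=S_{i_1}\circ\dots\circ S_{i_k}$, let $r_v$
and $p_v$ be the corresponding products, and put $K_v=S_v(K)$ and
$\mu_v=p_v\,\mu\circ S_v^{-1}$. For $0<a<1$, let $\Lambda(a)$ be the set of words
$v$ with $r_v\le a$ that have no proper prefix with this property. Then
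$\mu=\sum_{v\in\Lambda(a)}\mu_v$, and $r_v>r_{\min}a$ for $v\in\Lambda(a)$. The
{\em $L^q$-spectrum\/} of $\mu$ is given, for $0<t\le1$, by
$$
\beta(t)=\limsup\nolimits_{a\downarrow0}\frac{\log Z_t(a)}{\log(1/a)}\,,\qquad
Z_t(a)=\frac1a\int_\R\mu([x,x+a])^t\dd x\,.
$$
This is the usual notion, since $Z_t(a)\asymp\sum_{j\in\Z}\mu([ja,(j+1)a[)^t$.

Define the smooth convex function $T$ by $\sum_ir_i^{T(t)}p_i^t=1$. Let $q$ be
the least minimizer of $t+T(t)$ on $[0,1]$, and put
$$
s=T(q)\,,\qquad D=s+q\,,\qquad w_i=r_i^sp_i^q\,,\qquad
\alpha=-T'(q)=\frac{\sum_iw_i\log p_i}{\sum_iw_i\log r_i}\,.
$$
Note that $D\le1+T(1)=1$. Also $\alpha\le1$ if $q<1$, and $\alpha\ge1$ if $q>0$.
Let $\mu^*$ be the self-similar measure with the same maps and weights $w_i$, and
let $\dim\mu^*=\inf\{\dim_HE:\mu^*(E)>0\}$.

\begin{theorem}\label{thm41}
Let $\mu$ be any self-similar measure, and $\epsilon>0$. Then
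\begin{equation}\label{eq41}
\lim\nolimits_{n\to\infty}\frac{\log n}{\log(1/\ell_n)}
=\inf\nolimits_{0<t\le1}\bigl(t+\beta(t)\bigr)\ \in\ ]0,D]\,.
\end{equation}
The limit equals $D$ provided that
\begin{equation}\label{eq42}
\dim\mu^*=\min\Bigl\{1,\frac{\sum_iw_i\log w_i}{\sum_iw_i\log r_i}\Bigr\}\,.
\end{equation}
\end{theorem}

Step I below follows the idea by which Peres and Solomyak \cite{PS} proved that
$L^q$-spectra exist as limits. For systems in which (\ref{eq42}) holds for all
weights, the last assertion can also be deduced from (\ref{eq41}) and the formula
for $\beta$ of Barral and Feng \cite[Thm.1.1]{BF}.

\begin{proof}
Write $\Psi=\Psi_\mu$.

\smallskip\noindent
{\em Step I: Supermultiplicativity.}
Let $\gamma=r_{\min}/16$. It will be shown that
\begin{equation}\label{eq43}
\Psi(a_1a_2,b_1b_2)\ge\gamma\,\Psi(a_1,b_1)\Psi(a_2,b_2)\qquad
\forall\,0<a_1,a_2\le\tfrac12\,,\ 0<b_1,b_2<1\,.
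\end{equation}
Take the blocks $B_1,\dots,B_k$ of Lemma \ref{lem22} for $(a_1,b_1)$. Since
$k\ge1$, Lemma \ref{lem23}(i) gives $\Psi(a_1,b_1)\le4k$. Let $V_j$ consist of the
words $v\in\Lambda(a_1/4)$ for which $K_v$ meets $B_j$. The sets $V_j$ are
disjoint, and $m_j:=\sum_{v\in V_j}p_v\ge b_1$. The measures
$$
\rho_j=\sum\nolimits_{v\in V_j}\frac{p_v}{m_j}\,b_1\,\mu\circ S_v^{-1}
$$
satisfy $\sum_j\rho_j\le\mu$. Their supports are more than $a_1/2\ge a_1a_2$
apart. By (P1) and (P3),
$$
\Psi(a_1a_2,b_1b_2)\ge\sum_{j=1}^k\sum_{v\in V_j}\frac{p_v}{m_j}\,
\Psi\Bigl(\frac{a_1a_2}{r_v},b_2\Bigr)\ge k\,\frac{r_{\min}}4\,\Psi(a_2,b_2)\,.
$$
The last step uses (P2) and $4\le a_1/r_v\le4/r_{\min}$. This proves (\ref{eq43}).

\smallskip\noindent
{\em Step II: The limit.}
The function $G(x,y)=\log\bigl(\gamma\Psi(e^{-x},e^{-y})\bigr)$ is superadditive
for $x\ge\log2$, $y>0$, and $\log\gamma\le G(x,y)\le y$. By Fekete's lemma,
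$$
h(z):=\lim\nolimits_{x\to\infty}\frac{G(x,zx)}x
=\sup\nolimits_{x\ge\log2}\frac{G(x,zx)}x\qquad\forall z>0\,.
$$
The function $h$ is non-decreasing, with $0\le h(z)\le z$, and superadditivity
makes it concave. Since $K$ is infinite, $\Psi(a,a)\ge M_\mu(a,a)\to\infty$ as
$a\downarrow0$, and so $h(1)>0$. By Lemmas \ref{lem21} and \ref{lem23}(i) and (P2),
$N(\ell)\asymp\Psi(a,a)$ with $a=2\ell/\epsilon$. Hence, by (\ref{eq21}), the
limit in (\ref{eq41}) exists and equals $h(1)$.

From $\min\{1,y\}\le y^t$ it follows that $\Psi(a,a)\le a^{-t}Z_t(a)$. Thus
$h(1)\le t+\beta(t)$ for all $0<t\le1$. For the reverse inequality, choose
$t_0\ge0$ with $h(z)\le h(1)+t_0(z-1)$ for all $z>0$. Letting $z\downarrow0$ shows
that $t_0\le h(1)\le1$. If $t_0=1$, then $h(1)=1=1+\beta(1)$. Otherwise let
$t_0<t\le1$. The supremum formula for $h$ gives
$$
\Psi(a,b)\le\gamma^{-1}a^{t_0-h(1)}b^{-t_0}\qquad\forall\,0<a\le\tfrac12\,,\ 0<b<1\,.
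$$
Since $y^t\le\sum_{j\ge1}2^{-(j-1)t}\min\{1,2^jy\}$ for $0\le y\le1$,
$$
Z_t(a)\le\sum\nolimits_{j\ge1}2^{-(j-1)t}\,\Psi(a,2^{-j})\le C\,a^{t_0-h(1)}\,.
$$
So $t+\beta(t)\le h(1)+t-t_0$, and letting $t\downarrow t_0$ proves the equality
in (\ref{eq41}). Finally, subadditivity of $y\mapsto y^t$ gives
$Z_t(a)\le2\sum_{v\in\Lambda(a)}p_v^t\le2(r_{\min}a)^{-T(t)}$. Thus $\beta\le T$,
and $h(1)\le D$.

\smallskip\noindent
{\em Step III: Assume\/} (\ref{eq42}).
Its right-hand side is $\min\{1,s+q\alpha\}$. This equals $D$ in each of the cases
$q=0$, $0<q<1$, and $q=1$. Fix $\delta>0$. For $\mu^*$-almost every $x$,
\begin{equation}\label{eq44}
\mu([x-a,x+a])\ge a^{1+\delta}\qquad\mbox{for all small }a\,.
\end{equation}
If $q=1$, this holds because $\mu^*=\mu$, and the upper local dimension of any
measure on $\R$ is at most $1$ almost everywhere. If $q<1$, it follows from the
strong law of large numbers: the prefix $v\in\Lambda(a)$ of a sequence of
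independent letters with law $(w_i)$ satisfies $\log p_v/\log a\to\alpha\le1$.

Choose $E$ with $\mu^*(E)>0$ on which (\ref{eq44}) holds uniformly. The lower box
dimension of $E$ is at least $D$. So, for small $a$,
$$
\Psi(3a,a^{1+\delta})\ge\frac{\lambda(E+[-2a,-a])}{3a}\ge a^{\delta-D}\,.
$$
By (P2), $\Psi(3a,3a)\ge\frac13a^{2\delta-D}$. Hence $h(1)\ge D$.
\end{proof}

\begin{rem}
By Hochman's theorem \cite[Thm.1.1]{Hoc}, (\ref{eq42}) holds for exponentially
separated systems. These include all systems with algebraic parameters and no
exact overlaps, that is, with $S_v\ne S_{v'}$ whenever $v\ne v'$. According to the
recent preprints \cite{KK,OAI}, which resolve the exact overlaps conjecture, the
absence of exact overlaps alone implies (\ref{eq42}). With that result,
$\ell_n=n^{-1/D+o(1)}$ for every system without exact overlaps. Nothing else in
this article depends on these preprints.
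\end{rem}

\section{Precise asymptotics under the open set condition}\label{sec5}

Assume now the {\em open set condition\/}: there is a non-empty open set $U$ such
that $S_1(U),\dots,S_m(U)$ are disjoint subsets of $U$. Then
$d:=T(0)=\dim_HK\le1$, so $\sum_ir_i\le1$. If $p_i=r_i$ for all $i$, then $\mu$ is
normalized Lebesgue measure on $K$, and (\ref{eq12}) applies. Exclude this case.
Jensen's inequality then gives $\sum_ip_i\log(r_i/p_i)<0$, that is, $1+T'(1)>0$.
Therefore $q<1$, $s>0$, and $D<1$; in particular, $\mu$ is singular. Evaluating
$1+T'(0)$ shows that
$$
q=0\quad\Longleftrightarrow\quad\Delta:=\sum\nolimits_ir_i^d\log(p_i/r_i)\ge0\,,
$$
and in that case $D=s=d$. Put $\theta=(s,q)$, $\be=(1,1)$, and
$X_v=(-\log r_v,-\log p_v)$, so that $w_v:=r_v^sp_v^q=e^{-\theta\cdot X_v}$. Define
a number $\kappa$ and a closed subgroup $H$ of $\R^2$ as follows.
\begin{itemize}
\item If $q>0$, then $\kappa=\frac12$, and $H$ is the closed group generated by
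$X_1,\dots,X_m$.
\item If $q=0$, then $\kappa=0$ and $H=H_1\times\R$, where $H_1$ is the closed group
generated by $\log r_1,\dots,\log r_m$.
\end{itemize}

\begin{theorem}\label{thm51}
Let $\mu$ be a singular self-similar measure satisfying the open set condition.
There is an $H$-periodic function $\psi$ on $\R^2$, bounded above and below by
positive constants, with $e^{\theta\cdot x}\psi(x)$ non-decreasing in each
variable, that has the following property. For all $\epsilon,\eta>0$, and with
$x_\ell=\bigl(\log\frac\epsilon{2\ell},\log\frac1{2\ell}\bigr)$,
\begin{equation}\label{eq51}
e^{-D\eta}\psi(x_\ell-\eta\be)-o(1)\le\epsilon^{-s}(2\ell)^D|\log\ell|^\kappa N(\ell)
\le e^{D\eta}\psi(x_\ell+\eta\be)+o(1)
\end{equation}
as $\ell\downarrow0$. Moreover:
\begin{enumerate}
\item[\rm(i)] $\ell_n\asymp n^{-1/D}(\log n)^{-\kappa/D}$.
\item[\rm(ii)] If $\R\be\subset H$, in particular if $H=\R^2$, then
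$$
\lim\nolimits_{n\to\infty}n^{1/D}(\log n)^{\kappa/D}\ell_n
=\tfrac12\bigl(D^\kappa\epsilon^s\psi(\log\epsilon,0)\bigr)^{1/D}\,.
$$
\item[\rm(iii)] If $q=0$ and $\R\be\not\subset H$, then $(n^{1/D}\ell_n)$ diverges.
\end{enumerate}
\end{theorem}

The strategy is to derive a renewal equation, as Lalley \cite{Lal} did for
covering numbers and as in \cite{GL05,Poe}. Here lengths and masses scale
separately, so the equation lives in the plane. Two lemmas prepare for the proof.

By Schief's theorem \cite{Sch}, $U$ may be chosen to meet $K$. Let $J$ be the
convex hull of $K$, and fix a word $u$ with $S_u(J)\subset U$. Recall that
$K\subset\overline U$.

\begin{lem}\label{lem52}
Let $V$ be a set of words of equal length, and $\mu_V=\sum_{v\in V}\mu_v$. There
are $C>0$ and $0<\delta<1$ such that
$$
\Bigl|M_{\mu_V}(a,b)-\sum\nolimits_{v\in V}M_{\mu_v}(a,b)\Bigr|
\le C\,(a^{-s}b^{-q})^{1-\delta}\qquad\forall\,0<a,b\le1\,.
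$$
\end{lem}

\begin{proof}
After passing to an iterate of the system, $V$ consists of single letters. Call a
word $v=iv'$ with $i\in V$ {\em good\/} if $v'$ ends with $u$, and {\em small\/} if
$r_v\le a$ or $p_v\le b$. Let $\cL$ be the set of good or small words that have no
good or small proper prefix. Then $\mu_V=\sum_{v\in\cL}\mu_v$.

Every word in $\cL$ of length at least two has the form $iv''j$, where $v''$ does
not contain $u$ and $w_{v''}\ge a^sb^q$. Over the words of length $n$ not containing
$u$, the weights $w_v$ sum to at most $(1-w_u)^{\lfloor n/|u|\rfloor}$. So
$\sum w_v^{1-\delta}$, taken over all words not containing $u$, is finite for small
$\delta>0$. It follows that $\#\cL\le C(a^{-s}b^{-q})^{1-\delta}$.

Cut $\R$ at the endpoints of $S_v(J)$, for all good $v\in\cL$, into at most
$2\#\cL+1$ open intervals $I$. By Lemma \ref{lem23}(ii), up to an error
$\cO(\#\cL)$ the difference in question equals
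\begin{equation}\label{eq52}
\sum\nolimits_I\Bigl(M_{\mu_V|_I}-\sum\nolimits_{i\in V}M_{\mu_i|_I}\Bigr)\,.
\end{equation}
If $I\subset S_v(J)$ for a good $v=iv'$, then $I\subset S_i(U)$, and $I$ misses
$K_j$ for all $j\ne i$. The corresponding term in (\ref{eq52}) vanishes. On every
other $I$, the measures $\mu_V$ and $\mu_i$ are dominated by the sum $\sigma$ of
the $\mu_v$ over all small $v\in\cL$. Lemma \ref{lem23}, (P3) and (P4) give
$$
\sum\nolimits_IM_{\sigma|_I}\le\Psi_\sigma+\cO(\#\cL)\le2\#\cL+\cO(\#\cL)\,.
$$
Thus (\ref{eq52}) is $\cO(\#\cL)$.
\end{proof}

Let $(Y_n)_{n\ge0}$ be the random walk from $0$ whose steps equal $X_i$ with
probability $w_i$, and put $\chi=-\sum_iw_i\log r_i$. If $q>0$, then $\alpha=1$, so
the mean step is $\chi\be$. In that case the $X_i$ span $\R^2$, for otherwise they
would all be multiples of $\be$. Hence $\R^2/H$ is compact, and
$H^\perp=\{\xi:\xi\cdot X_i\in2\pi\Z\ \forall i\}$ is discrete. With
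$\widehat\varphi(\xi)=\int\varphi(x)e^{-{\rm i}\xi\cdot x}\dd x$, define
$$
\Pi\varphi(x)=c_0\sum\nolimits_{\xi\in H^\perp}\widehat\varphi(\xi)e^{{\rm i}\xi\cdot x}\,,
\qquad c_0=\Bigl(2\pi\chi\sum\nolimits_iw_i\log^2(p_i/r_i)\Bigr)^{-1/2}.
$$
The next lemma is a planar renewal theorem of classical type \cite{Don,NS,Sta}. A
proof is included because all possible groups $H$ are needed.

\begin{lem}\label{lem53}
Let $q>0$, and let $\varphi:\R^2\to\R$ be smooth, with $\varphi$ and all its
derivatives decaying exponentially. Then, as $x_1\to\infty$ with $x_2-x_1$ bounded,
$$
\sqrt{x_1}\,\sum\nolimits_{n\ge0}\E\varphi(x-Y_n)-\Pi\varphi(x)\longrightarrow0\,.
$$
\end{lem}

\begin{proof}
Let $\widetilde Y_t$ be the same walk run in continuous time with jump rate $1$.
The sum equals $\int_0^\infty\E\varphi(x-\widetilde Y_t)\dd t$, and
\begin{equation}\label{eq53}
\E\varphi(x-\widetilde Y_t)=\frac1{4\pi^2}\int\widehat\varphi(\xi)
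e^{{\rm i}\xi\cdot x-tA(\xi)}\dd\xi\,,\qquad
A(\xi)=\sum\nolimits_iw_i\bigl(1-e^{-{\rm i}\xi\cdot X_i}\bigr)\,.
\end{equation}
Keep only two linearly independent $X_i$ in
${\rm Re}\,A=\sum_iw_i(1-\cos\xi\cdot X_i)$, and change variables linearly. This
shows that the integral of $e^{-t\,{\rm Re}A}$ over any unit square is at most
$C/t$. So (\ref{eq53}) is $\cO(1/t)$ uniformly in $x$, and the range $|\xi|>R$
contributes at most $\delta_R/t$, where $\delta_R\to0$ as $R\to\infty$.

The function $A$ is $H^\perp$-periodic, and ${\rm Re}\,A>0$ outside $H^\perp$. Near
$0$, $A(\xi)={\rm i}\chi\,\xi\cdot\be+\frac12\xi\cdot\Sigma\xi+\cO(|\xi|^3)$, where
$\Sigma=\sum_iw_iX_iX_i^\top$ is positive definite. Near each $\xi_0\in H^\perp$
substitute $\xi=\xi_0+\xi'/\sqrt t$, and use dominated convergence. With
$\mathfrak g$ the centred normal density of covariance $\Sigma$, this yields
\begin{equation}\label{eq54}
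t\,\E\varphi(x-\widetilde Y_t)-\mathfrak g\Bigl(\frac{x-t\chi\be}{\sqrt t}\Bigr)
\frac{\Pi\varphi(x)}{c_0}\longrightarrow0\quad\mbox{as }t\to\infty\,,
\mbox{ uniformly in }x\,.
\end{equation}

Next let $\varrho=|x_1-t\chi|$. If the first coordinate of $\widetilde Y_t$ is
within $\varrho/2$ of its mean, then $|\varphi(x-\widetilde Y_t)|\le C/\varrho^2$.
Otherwise its increment over one half of $[0,t]$ deviates from its mean by
$\varrho/4$ or more. By Chebyshev's inequality this has probability at most
$Ct/\varrho^2$. Given that increment, the conditional expectation of
$|\varphi(x-\widetilde Y_t)|$ is at most $C/t$; to see this, apply the
$\cO(1/t)$-bound to the other half and a majorant $Ce^{-c\sqrt{1+|x|^2}}$ of
$|\varphi|$. Hence $\E|\varphi(x-\widetilde Y_t)|\le C/\varrho^2$, and the times with
$\varrho>R\sqrt{x_1}$ contribute at most $C/(R\sqrt{x_1})$.

For the remaining times substitute $t\chi=x_1-y\sqrt{x_1/\chi}$ and use
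(\ref{eq54}). Letting $x_1\to\infty$ and then $R\to\infty$ proves the claim, because
$\chi^{-1/2}\int_\R\mathfrak g(y\be)\dd y=c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm51}]
{\em Step I: The renewal equation.}
Let $\cM(x)=M_\mu(e^{-x_1},e^{-x_2})$ on $Q=\;]0,\infty[^2$, and $\cM=0$ elsewhere.
Then $\cM$ is non-decreasing in each variable. Put
$$
g(x)=e^{-\theta\cdot x}\cM(x)\,,\qquad\zeta(x)=g(x)-\sum\nolimits_iw_i\,g(x-X_i)\,.
$$
Since $M_\mu(a,b)\le1$ if $a\ge1$ or $b\ge1$, Lemma \ref{lem52} and (P1) show that
\begin{equation}\label{eq55}
|\zeta(x)|\le Ce^{-\delta\theta\cdot x}{\bf1}_Q(x)\,,\qquad
g(x)=\sum\nolimits_{n\ge0}\E\zeta(x-Y_n)\,.
\end{equation}
The second formula follows by iterating the definition of $\zeta$; the sum is
finite. By Lemma \ref{lem21}, (\ref{eq51}) will follow once it is shown that
\begin{equation}\label{eq56}
e^{-D\eta}\psi(x-\eta\be)-o(1)\le x_1^\kappa\,g(x)\le e^{D\eta}\psi(x+\eta\be)+o(1)
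\end{equation}
as $x_1\to\infty$ with $x_2-x_1$ bounded.

For lower bounds, fix $L>0$ with $e^Lp_u>1$ and
$e^L{\rm dist}(S_u(J),\R\setminus U)>1$. Let $V$ be a set of words, none a prefix of
another. Then
\begin{equation}\label{eq57}
r_v\ge e^La\ \mbox{ and }\ p_v\ge e^Lb\quad\forall v\in V
\qquad\Longrightarrow\qquad M_\mu(a,b)\ge\#V\,.
\end{equation}
Indeed, $\mu(S_{vu}(J))>b$, so every net has an interval that meets $S_{vu}(J)$. That
interval lies in $S_v(U)$, and the sets $S_v(U)$, $v\in V$, are disjoint.

\medskip\noindent
{\em Step II: The case $q>0$.}
Now $\zeta$ decays exponentially. For $\phi\in C_c^\infty(\R^2)$, Lemma \ref{lem53}
applies to $\zeta*\phi$, and (\ref{eq55}) gives
\begin{equation}\label{eq58}
\sqrt{x_1}\,(g*\phi)(x)-\Pi(\zeta*\phi)(x)\longrightarrow0\,.
\end{equation}
Choose $h_j\in H$ within bounded distance of $j\be$. The functions
$\Theta_j(x)=\sqrt j\,e^{\theta\cdot x}g(x+h_j)$ are non-negative and non-decreasing
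in each variable. By (\ref{eq58}) they converge as distributions, so they are
locally uniformly bounded. By Helly's selection theorem, a subsequence converges
almost everywhere to a right-continuous function $\Theta$ that is non-decreasing in
each variable. Put $\psi(x)=e^{-\theta\cdot x}\Theta(x)$. Then
\begin{equation}\label{eq59}
\psi*\phi=\Pi(\zeta*\phi)\qquad\forall\phi\in C_c^\infty(\R^2)\,.
\end{equation}
Thus $\psi(\,\cdot+h)=\psi$ for each $h\in H$, first almost everywhere and then, by
right-continuity, everywhere. As $\R^2/H$ is compact, $\psi$ is bounded.

Let $\phi\ge0$ have integral $1$ and support in $[0,\eta]^2$. Apply (\ref{eq58}) and
(\ref{eq59}) to $e^{-\theta\cdot y}\phi(y)$. By monotonicity,
$$
\sqrt{x_1}\,\cM(x)\ge\sqrt{x_1}\,(\cM*\phi)(x)=(\Theta*\phi)(x)+o(e^{\theta\cdot x})
\ge\Theta(x-\eta\be)+o(e^{\theta\cdot x})\,.
$$
This is the lower bound in (\ref{eq56}). Support in $[-\eta,0]^2$ gives the upper
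bound.

To see that $\psi$ is bounded below, take a non-zero $\phi\ge0$ whose support lies in
$]L,\infty[^2$ and has diameter less than $\min_i|X_i|$. The function $\Pi\phi$ has
positive mean, so $\Pi\phi(x^0)>0$ for some $x^0$. For $x=x^0+h_j$ and large $j$,
Lemma \ref{lem53} gives $\sum_vw_v\,\phi(x-X_v)\ge c/\sqrt j$, where the sum runs over
all words. Each contributing word has $w_v\le Ce^{-\theta\cdot x}$, so there are at
least $c\,e^{\theta\cdot x}/\sqrt j$ of them. None is a prefix of another, and they
satisfy the hypothesis of (\ref{eq57}) with $(a,b)=(e^{-x_1},e^{-x_2})$. Hence
$\Theta_j(x^0)\ge c$, and $\Theta(x^0+\be)>0$. Monotonicity of $\Theta$, periodicity
of $\psi$, and compactness of $\R^2/H$ now give $\inf\psi>0$.

\medskip\noindent
{\em Step III: The case $q=0$.}
Let $\Gamma_E(a)$ be the least number of closed intervals of length $a$ that cover a
compact set $E$. This is right-continuous in $a$. With
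$\alpha_+=\max_i\log p_i/\log r_i$, one has $\mu([y-t,y+t])\ge(r_{\min}t)^{\alpha_+}$
for $y\in K$ and $0<t<1$. Therefore
\begin{equation}\label{eq510}
\Gamma_K(a+2t)\le M_\mu(a,b)\le\Gamma_K(a)\qquad\mbox{if }b<(r_{\min}t)^{\alpha_+}\,.
\end{equation}
So, as $x_2\to\infty$, the function $g(y,x_2)$ increases to
$g_\infty(y)=e^{-sy}\Gamma_K(e^{-y}){\bf1}_{\{y>0\}}$. By (\ref{eq55}), $g_\infty$
solves a renewal equation on the line whose forcing term is piecewise continuous and
decays exponentially. The renewal theorem \cite[Sec.XI.1]{Fel} yields a bounded
$H_1$-periodic function $\psi_1$ with
\begin{equation}\label{eq511}
g_\infty(y)-\psi_1(y)\longrightarrow0\qquad\mbox{as }y\to\infty\,.
\end{equation}
(This is essentially Lalley's theorem \cite{Lal}. In the arithmetic case, the
exponential decay makes the convergence uniform over residue classes.) The function
$e^{sy}\psi_1(y)$ is a limit of non-decreasing functions. Also $\inf\psi_1>0$, by
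(\ref{eq57}) and $\#\Lambda(t)\ge t^{-s}$.

Let $\tau$ be the first $n$ at which the first coordinate of $Y_n$ is at least
$x_1-x_1^{1/3}$, and put $y=x-Y_\tau$. Then $\tau\le Cx_1$, and (\ref{eq55}) gives
$$
g(x)=\E g(y)+\E\sum\nolimits_{n<\tau}\zeta(x-Y_n)=\E g(y)+o(1)\,.
$$
Here $y_1=x_1^{1/3}+\cO(1)$ and $y_1-x_1\in H_1$. Moreover
$y_2-y_1=\cO(1)+R_\tau$, where $R_n=Y_n\cdot(1,-1)$ is a random walk with steps
$\log(p_i/r_i)$ and drift $\Delta$. By the strong law, $\tau/x_1\to1/\chi$. If
$\Delta>0$, then $R_\tau/x_1\to\Delta/\chi$. If $\Delta=0$, then $R_\tau/\sqrt{x_1}$
converges in law to a non-degenerate centred normal variable, by Anscombe's central
limit theorem for randomly indexed sums. Let $\pi_0=1$ in the first case and
$\pi_0=\frac12$ in the second. The events $\{R_\tau>x_1^{2/5}\}$ and
$\{R_\tau<-x_1^{2/5}\}$ then have probabilities tending to $\pi_0$ and $1-\pi_0$,
respectively.

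Let $x_1$ be large. On the second event $y_2<0$, so $g(y)=0$. On the first event
$y_2/y_1$ is uniformly large, so (\ref{eq510}) gives
$e^{-s\eta}g_\infty(y_1-\eta)\le g(y)\le g_\infty(y_1)$. Since $g$ is bounded,
(\ref{eq511}) now proves (\ref{eq56}) with $\psi(x)=\pi_0\psi_1(x_1)$.

\medskip\noindent
{\em Step IV: Assertions\/} (i)--(iii).
By (\ref{eq51}), $N(\ell)\asymp\ell^{-D}|\log\ell|^{-\kappa}$. If $\R\be\subset H$, then
$\psi(x_\ell\pm\eta\be)=\psi(\log\epsilon,0)$, and letting $\eta\downarrow0$ gives an
asymptotic equality for $N$. Now (\ref{eq21}) and $|\log\ell_n|\sim D^{-1}\log n$ yield
(i) and (ii).

In (iii), $H_1$ is discrete and $\dim_HK=D<1$. So there is a compact interval
$I\subset U$ that meets $K$ and has its endpoints outside $K$. The set $E=K\cap I$ is
infinite, and has distance $t_0>0$ from $\R\setminus I$. The integer-valued function
$\Gamma_E$ is unbounded, so it jumps at some $a_0<t_0$.

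As $H_1$ is discrete, $r_v$ takes boundedly many values on $\Lambda(t)$. Hence there
are arbitrarily small $r$ for which $V_r=\{v:r_v=r\}$ has at least $cr^{-s}$ elements.
For $v\in V_r$ the intervals $S_v(I)\subset S_v(U)$ are disjoint, and
$K\cap S_v(I)=S_v(E)$. Thus, for $a<rt_0$,
$$
\Gamma_K(a)=\#V_r\cdot\Gamma_E(a/r)+\Gamma_{K'}(a)\,,\qquad
K'=K\setminus\bigcup\nolimits_{v\in V_r}S_v(E)\,.
$$
So $\Gamma_K$ jumps by at least $cr^{-s}$ at $ra_0$. Consequently $g_\infty$ diverges,
and $\psi_1$ is not constant.

If $(n^{1/D}\ell_n)$ converged, the middle term of (\ref{eq51}) would have a limit
$c$. Periodicity would then give $e^{-D\eta}c\le\pi_0\psi_1\le e^{D\eta}c$ for every
$\eta>0$, a contradiction.
\end{proof}

The asymptotic distribution of the atoms is found in \cite[Thm.4.6]{BX} when
$\mu_{\sf A}\ne0$. Theorem \ref{thm51} gives a counterpart for singular measures,
analogous to the result of \cite{GL05} for Kantorovich metrics.

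\begin{theorem}
In the setting of Theorem \ref{thm51}, assume that $\R\be\subset H$. Let $\nu_n\in\cP$
be supported on points $z_{n,1},\dots,z_{n,n}$, with $d_\epsilon(\mu,\nu_n)/\ell_n\to1$.
Then $\frac1n\sum_{j=1}^n\delta_{z_{n,j}}$ converges weakly to $\mu^*$.
\end{theorem}

\begin{proof}
Let $\ell=d_\epsilon(\mu,\nu_n)$, $a=2\ell/\epsilon$, $b=2\ell$, and $x=x_\ell$. By
(\ref{eq51}) and Theorem \ref{thm51}(ii), $\cM(x)\sim n$. Since $X_v\in H$, (\ref{eq56})
gives $\cM(x-X_v)\sim w_vn$ for every fixed word $v$.

Let $I$ be an open interval, and let $V$ consist of the words $v$ of length $k$ with
$K_v\subset I$. By Lemma \ref{lem21}, for large $n$ the intervals of length $a$ centred
at those $z_{n,j}$ that lie in $I$ form an $(a,b)$-net for $\mu_V$. By Lemma \ref{lem52},
$$
\#\{j:z_{n,j}\in I\}\ge M_{\mu_V}(a,b)=n\sum\nolimits_{v\in V}w_v+o(n)\,.
$$
As $k\to\infty$, the sum tends to $\mu^*(I)$. The portmanteau theorem completes the
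proof.
\end{proof}

\begin{rem}\label{rem55}
(i) If $H=\R^2$, then $\psi$ is constant. For $q>0$, (\ref{eq59}) identifies it as
$c_0\int\zeta(x)\dd x$. For $q=0$, Step III shows that
$N(\ell)\sim\Gamma_K(2\ell/\epsilon)$ if $\Delta>0$, whereas
$N(\ell)\sim\frac12\Gamma_K(2\ell/\epsilon)$ at the critical value $\Delta=0$.

(ii) Up to a constant factor, $\ell\,\Psi_\mu(2\ell/\epsilon,2\ell)$ is the least total
error in testing the moving average of $\mu$ against $\epsilon\lambda$. From this point
of view, $1-D$ is a Chernoff exponent \cite{Che}, and the logarithm in (\ref{eq13}) is a
prefactor of Bahadur--Rao type \cite{BR}.

(iii) When $q=0$, Theorem \ref{thm51} shows that the normalized errors converge if and
only if $\R\be\subset H$. When $q>0$ and $\R\be\not\subset H$, as for all two-map systems
with $q>0$, it gives the exact order and the formula (\ref{eq51}). It is not decided
here whether $\psi$ can then be constant along a line parallel to $\be$, that is, whether
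the condition in Theorem \ref{thm51}(ii) is also necessary for $q>0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BR} R.R.\ Bahadur and R.\ Ranga Rao, On deviations of the sample mean,
{\em Ann.\ Math.\ Statist.} {\bf 31} (1960).

\bibitem{BF} J.\ Barral and D.-J.\ Feng, On multifractal formalism for self-similar
measures with overlaps, arXiv:2002.02319.

\bibitem{BX1} A.\ Berger and C.\ Xu, Best finite approximations of Benford's Law,
{\em J.\ Theoret.\ Probab.} {\bf 32} (2019); arXiv:1803.10370.

\bibitem{BX} A.\ Berger and C.\ Xu, The asymptotics of purely atomic one-dimensional
L\'evy approximations, arXiv:1809.07891 (whose numbering is used here). Published as:
Asymptotics of one-dimensional L\'evy approximations, {\em J.\ Theoret.\ Probab.}
{\bf 33} (2020).

\bibitem{Che} H.\ Chernoff, A measure of asymptotic efficiency for tests of a
hypothesis based on the sum of observations, {\em Ann.\ Math.\ Statist.} {\bf 23} (1952).

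\bibitem{Don} R.A.\ Doney, An analogue of the renewal theorem in higher dimensions,
{\em Proc.\ London Math.\ Soc.} {\bf 16} (1966).

\bibitem{Fel} W.\ Feller, {\em An Introduction to Probability Theory and Its
Applications}, Vol.\ II, 2nd ed., Wiley, 1971.

\bibitem{GL01} S.\ Graf and H.\ Luschgy, Asymptotics of the quantization errors for
self-similar probabilities, {\em Real Anal.\ Exchange} {\bf 26} (2000/01).

\bibitem{GL05} S.\ Graf and H.\ Luschgy, The point density measure in the quantization
of self-similar probabilities, {\em Math.\ Proc.\ Cambridge Philos.\ Soc.} {\bf 138} (2005).

\bibitem{Hoc} M.\ Hochman, On self-similar sets with overlaps and inverse theorems for
entropy, {\em Ann.\ of Math.} {\bf 180} (2014).

\bibitem{KNZ} M.\ Kesseb\"ohmer, A.\ Niemann and S.\ Zhu, Quantization dimensions of
compactly supported probability measures via R\'enyi dimensions, arXiv:2205.15776.

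\bibitem{KK} S.\ Kittle and C.\ Kogler, The exact overlaps conjecture for self-similar
measures on the real line, arXiv:2610.10511.

\bibitem{Lal} S.P.\ Lalley, The packing and covering functions of some self-similar
fractals, {\em Indiana Univ.\ Math.\ J.} {\bf 37} (1988).

\bibitem{NS} P.\ Ney and F.\ Spitzer, The Martin boundary for random walk,
{\em Trans.\ Amer.\ Math.\ Soc.} {\bf 121} (1966).

\bibitem{OAI} OpenAI, The entropy-rate dimension formula for self-similar measures on
the line, preprint, September 2026, github.com/openai/math.

\bibitem{PS} Y.\ Peres and B.\ Solomyak, Existence of $L^q$ dimensions and entropy
dimension for self-conformal measures, {\em Indiana Univ.\ Math.\ J.} {\bf 49} (2000).

\bibitem{Poe} K.\ P\"otzelberger, The quantization error of self-similar distributions,
{\em Math.\ Proc.\ Cambridge Philos.\ Soc.} {\bf 137} (2004).

\bibitem{Sch} A.\ Schief, Separation properties for self-similar sets,
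{\em Proc.\ Amer.\ Math.\ Soc.} {\bf 122} (1994).

\bibitem{Sta} A.J.\ Stam, Renewal theory in $r$ dimensions, {\em Compositio Math.}
{\bf 21} (1969).

\end{thebibliography}

\end{document}
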